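\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\bP{\mathbb P}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}

\title{The exceptional set in Manin's Conjecture in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann, Sengupta and Tanimoto proved that in characteristic $0$ the maps whose geometric invariants contradict Manin's Conjecture contribute only a thin set of rational points. We prove this over every field whose characteristic is large in terms of the dimension and degree of the variety and a lower bound for its Fujita invariant. The maps may be inseparable, of any degree, and have singular source. The thin set has uniformly bounded complexity. In dimension $5$ the statement without a bound on the characteristic is false over every global function field.
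\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a field $F$ and let $L$ be a big and nef divisor on $X$. When $F$ is a global field, Manin's Conjecture \cite{FMT89,BM90} expresses the growth of the number of points of bounded height through two invariants:
\[
a(X,L)=\min\{t\in\R \mid K_X+tL \text{ is pseudo-effective}\}
\]
and $b(F,X,L)$, the dimension of the face $\mathcal F_{X,L}$ of the nef cone of curves on which $K_X+a(X,L)L$ vanishes. We will also use $d(X,L)=\dim X-\kappa(K_X+a(X,L)L)$.

A morphism $f:Y\to X$ of smooth projective varieties which is generically finite onto its image is a \emph{breaking thin map} if the pair $(a,b)$ of $(Y,f^*L)$ is lexicographically larger than that of $(X,L)$. The points of $f(Y(F))$ must then be excluded from the count, whereas Peyre's version of the conjecture \cite{Pey03} allows one to exclude only a thin set. In characteristic $0$, Lehmann, Sengupta and Tanimoto \cite[Theorems 1.4 and 5.7]{LST} showed that these requirements are consistent: the union of all such sets $f(Y(F))$ is thin, even after adding certain maps with equal invariants. Their proof builds on \cite{HJ17,LT17,Sen21} and applies resolution of singularities, the minimal model program and the boundedness of Fano varieties to $Y$.

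This paper extends their theorem to positive characteristic. Reduction modulo $p$ does not achieve this, even for a fixed $X$ over $\Q$. The varieties $Y$ form an unbounded family, they need not lift, and $f$ may be wildly ramified or inseparable however large $p$ is. As resolutions are not available, we allow $Y$ to be normal; the invariants are extended to this case in Section~\ref{sec:inv}.

\begin{defi}
A \emph{test map} is a morphism $f:Y\to X$, generically finite onto its image, from a normal projective geometrically integral $F$-variety of positive dimension. It is \emph{compatible} if either $a(Y,f^*L)<a(X,L)$, or $a(Y,f^*L)=a(X,L)$ and
\begin{enumerate}
\item[(i)] $b(F,Y,f^*L)\le b(F,X,L)$;
\item[(ii)] $f_*$ is injective on the span of $\mathcal F_{Y,f^*L}$;
\item[(iii)] if equality holds in (i), then $d(Y,f^*L)=d(X,L)$.
\end{enumerate}
\end{defi}

A breaking thin map whose source has a rational point is an incompatible test map. So is each map used to define the sets $Z_1,Z_2,Z_3$ of \cite[Definition 5.1]{LST}.

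\begin{theo}\label{theo:main}
For all positive integers $n,M$ there is an integer $B=B(n,M)$ with the following property. Let $F$ be a field of characteristic $0$ or greater than $B$. Let $X$ be a smooth projective geometrically integral $F$-variety of dimension $n$, and let $L$ be a big and nef Cartier divisor with $a(X,L)\ge 1/M$. Let $A$ be a divisor such that $A$ and $A+L$ are very ample and $(A+L)^n\le M$.

Then there are a divisor $V\in|\ell A|$ with $\ell\le B$, and at most $B$ finite surjective morphisms $h_j:X_j\to X$ from normal varieties with $2\le\deg h_j\le B$, such that for every test map $f:Y\to X$ with $f(Y)\not\subset V$:
\begin{enumerate}
\item $a(Y,f^*L)\le a(X,L)$;
\item either $f$ is compatible or $f$ factors through some $h_j$.
\end{enumerate}
In particular, the union of the sets $f(Y(F))$ over all incompatible test maps lies in the thin set $V(F)\cup\bigcup_j h_j(X_j(F))$.
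\end{theo}

For example, if $X$ is a geometrically uniruled variety over a number field and $L$ is ample, the theorem applies to all but finitely many reductions of $X$, over every extension of the residue field. It also applies to all smooth Fano hypersurfaces of dimension $n$, with $L=-K_X$, once the characteristic exceeds a constant depending only on $n$.

In characteristic $0$ every geometrically uniruled $X$ satisfies the hypotheses for some $M$. Thus Theorem~\ref{theo:main} contains \cite[Theorems 1.4 and 5.7]{LST}, which we do not use. It adds the uniform bounds, and it proves (ii) also when the $b$-invariant of $Y$ is smaller than that of $X$. The latter lets us treat all polarizations at once.

\begin{coro}\label{coro:all}
Suppose that Theorem~\ref{theo:main} applies to $(X,-K_X)$ and that the pseudo-effective cone of $X$ is generated by finitely many effective divisors. Then a single thin set contains $f(Y(F))$ for every big and nef $\Q$-divisor $L$ and every breaking thin map $f$ for $(X,L)$.
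\end{coro}

By \cite{BCHM} this covers every smooth Fano variety in characteristic $0$. One would like to drop the condition on the characteristic in Theorem~\ref{theo:main}, or at least to make it independent of $M$. Neither is possible.

\begin{prop}\label{prop:sharp}
Let $F$ be a global function field. There is a smooth projective rational fivefold over $F$ with a very ample divisor for which the points contributed by breaking thin maps do not lie in a thin set. There is also a smooth Fano variety over $F$ with this property for $L=-K_X$. Moreover $B(5,1280(2p+1))\ge p$ for every odd prime $p$.
\end{prop}

Earlier work in positive characteristic includes \cite{BLRT}, which classifies the covers of weak del Pezzo surfaces with larger $a$-invariant. For globally $F$-regular Fano varieties, Lehmann and Tanimoto conjecture the inequality (1) for dominant maps \cite[Section 2]{LT26}; Theorem~\ref{theo:main} proves it when $p>B$. They also conjecture that finitely many thin maps define the exceptional set \cite[Conjecture 5.13]{LT26}. Their list of exceptional maps differs from ours, and we do not claim that conjecture.

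\begin{rema}
Our proof gives no explicit value for $B$. The lower bound on $a(X,L)$ serves only to ensure that a characteristic $0$ limit of the varieties $X$ is uniruled.
\end{rema}

\subsection{Outline of the proof}
We take an ultraproduct of a sequence of counterexamples $Y_i\to X_i$. The $X_i$ have a limit in characteristic $0$, but the $Y_i$ do not. The main step, Theorem~\ref{theo:bounded}, constructs fibrations of the $Y_i$ whose generic fibers do have a limit $G$ and which contract the whole face of $Y_i$.

This step has two ingredients. The first is Theorem~\ref{theo:leaves}: in large characteristic, a variety on which $K+\delta H$ is not $\Q$-effective has a separable fibration with fibers of bounded degree. It is a quantitative form, in characteristic $p$, of the algebraicity of positive foliations \cite{Bos01,BM16,CP19}, and it uses slope arguments from \cite{RR84,Lan04}. (Foliations were applied to Manin's Conjecture over complex function fields in \cite{LRT}.) The second is a positivity statement in the style of Viehweg for the family of fibers. We prove it in characteristic $0$ and carry it to characteristic $p$ on a toroidal model, a device used by Denef \cite{Den16} for the Ax--Kochen theorem. Together they show that a bounded fibration can be enlarged until it contracts the face.

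A diagonal argument makes $G$ pass through the generic point of $X$ without lifting to any cover. We show directly that such a map is compatible.

\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:inv} studies the invariants and proves Proposition~\ref{prop:sharp}. Section~\ref{sec:generic} treats maps through the generic point. Sections~\ref{sec:fol} and~\ref{sec:bounded} prove the two boundedness theorems, and Section~\ref{sec:thin} deduces Theorem~\ref{theo:main} and Corollary~\ref{coro:all}.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral. A $\Q$-divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one. We often denote a divisor and its pullbacks by the same letter. Thin sets are as in \cite[Definition 2.1]{LST}, with inseparable maps allowed.

\subsection{Ultraproducts}
Fix a non-principal ultrafilter on the positive integers; ``almost all'' refers to it. Let $F$ be the ultraproduct of fields $F_i$, and assume that $F$ has characteristic $0$. A finite collection of varieties, morphisms, line bundles and sections over $F$ is defined over a finitely generated ring $R\subset F$. The inclusion $R\subset F$ comes from homomorphisms $R\to F_i$ for almost all $i$. Base change gives the \emph{reductions} of our objects, marked by a subscript $i$.

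A property which holds over a dense open subset of $\operatorname{Spec}R$ holds for almost all reductions. This applies to smoothness, geometric integrality, dimensions, intersection numbers and Betti numbers. Global sections of a line bundle on a projective variety commute with ultraproducts, and integrality passes to almost all reductions \cite{DS84}. If each $K_i/F_i$ is a regular field extension, then the ultraproduct $K/F$ is regular.

\begin{defi}
Let $K_i=F_i(x_i)$, where the $x_i$ are tuples of fixed length, and let $x$ be the resulting tuple in $K$. A \emph{bounded fibration} of relative dimension $r$ is a sequence of fields $F_i\subset C_i\subset K_i$, with ultraproduct $C$, such that $K_i/C_i$ is regular of transcendence degree $r$ for almost all $i$ and $\trdeg C(x)/C\le r$.
\end{defi}

In this situation the Zariski closure of $x$ over $C$ is geometrically integral, and its reductions contain the $x_i$. So it has dimension exactly $r$, and $x_i$ is the generic point of its reduction for almost all $i$.

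\subsection{Derivations}
The \emph{field of definition} of an ideal of polynomials is generated, over the ground field, by the entries of the reduced echelon bases of its parts of bounded degree. It is finitely generated. The next lemma is standard.

\begin{lemm}\label{lemm:const}
Let $\mathfrak D$ be a set of derivations of a field $K$, with field of constants $C$.
\begin{enumerate}
\item The reduced echelon basis of a $\mathfrak D$-stable subspace of $K^N$ has entries in $C$.
\item If $K'\subset K$ is a $\mathfrak D$-stable subfield, the $C$-linear relations among elements of $K'$ are spanned by relations with coefficients in $K'\cap C$.
\end{enumerate}
\end{lemm}

\begin{proof}
A derivative of an echelon basis vector lies in the subspace and vanishes at every pivot, so it is zero. For (2), let $y_1,\dots,y_N\in K'$. Apply (1) to the solution space of the equations $\sum_j c_j\theta(y_j)=0$, where $\theta$ runs over all words in $\mathfrak D$, including the empty word. This space is defined over $K'$, and its $C$-points are the relations.
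\end{proof}

\section{Geometric invariants in arbitrary characteristic}\label{sec:inv}

Let $Y$ be a normal projective geometrically integral $F$-variety, and let $K_Y$ be the class of its dualizing sheaf. A \emph{weight} on $Y$ is a homomorphism $\alpha:\Cl(Y)\to\R$ which is non-negative on effective divisors. If $Y$ is smooth, the weights are exactly the nef curve classes. For $f:Y\to X$ we write $f_*\alpha$ for the function $\alpha\circ f^*$ on $\Pic(X)$.

For a $\Q$-divisor $D$ we use the following notation:
\begin{itemize}
\item $S(D)$ is the real span of the weights vanishing on $D$;
\item $I(D)$ is the field generated over $F$ by ratios of sections of multiples of $D$;
\item $J(D)$ is the set of rational functions whose polar divisor is killed by $S(D)$.
\end{itemize}
The space $S(D)$ kills each component of each effective $\Q$-divisor equivalent to $D$. Hence $I(D)\subset J(D)$, and $S(D)=0$ if $D$ is big.

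For a big $\Q$-Cartier divisor $L$, let $a(Y,L)$ be the infimum of the $t\in\Q$ for which $K_Y+tL$ is $\Q$-effective. If $L$ is not big, put $a(Y,L)=\infty$. With $D=K_Y+a(Y,L)L$, the face $\mathcal F_{Y,L}$ consists of the weights vanishing on $D$, and
\[
b(F,Y,L)=\dim S(D),\qquad d(Y,L)=\trdeg F(Y)/I(D).
\]
(Put $I(D)=F$ if $a(Y,L)$ is irrational; this case will play no role.) These definitions extend the usual ones. For smooth $Y$ the invariants are unchanged by regular extensions of $F$, which preserve the N\'eron--Severi space and the pseudo-effective cone.

\subsection{Passing to a generic fiber}

\begin{lemm}\label{lemm:fiber}
Let $Y\to X$ be a morphism to a projective variety, let $L$ be a Cartier divisor on $X$, and let $a\in\Q$. Let $H$ be the class of a linear system on $Y$ without fixed components, and let $C\subset F(Y)$ be the function field of its image. Let $G$ be a smooth projective geometrically integral $C$-variety with function field $F(Y)$ such that $G\dashrightarrow X_C$ is a morphism. Put $D_Y=K_Y+aL$ and $D_G=K_G+aL$.

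Suppose that $D_G$ and $D_Y-\delta H$ are $\Q$-effective for some $\delta>0$. Then $I(D_G)\subset I(D_Y)$, and there is a linear injection $S(D_Y)\to S(D_G)$ preserving the values on $\Pic(X)$. If it is bijective, then $J(D_Y)\subset J(D_G)$.
\end{lemm}

\begin{proof}
Identify prime divisors of $Y$ with their valuations. Call $v$ \emph{horizontal} if it is trivial on $C$, and \emph{vertical} otherwise. A vertical $v$ lies over a hypersurface section of the image of the linear system. So it is a component of a member of some $|\ell H|$, and hence of an effective $\Q$-divisor equivalent to $D_Y$. A horizontal $v$ has a discrepancy $e_v\ge0$ over the smooth variety $G$, and $e_v>0$ unless $v$ is a divisor on $G$. With compatible representatives, the coefficient of $v$ in $D_Y$ is $v(D_G)+e_v$.

Let $\alpha$ be a weight with $\alpha(D_Y)=0$. It kills the vertical divisors, so
\[
\alpha_G(\Lambda)=\sum_{v\text{ horizontal}}\alpha(v)\,v(\Lambda)
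\]
is a weight on $G$ which agrees with $\alpha$ on $\Pic(X)$. We have $0=\alpha_G(D_G)+\sum\alpha(v)e_v$, and every term is non-negative. Thus $\alpha_G(D_G)=0$, and $\alpha$ is supported on divisors common to $Y$ and $G$, where it agrees with $\alpha_G$. This gives the injection and the statement about $J$.

Finally, sections of $\ell D_G$ are rational sections of $\ell D_Y$ with only vertical poles. One section of a multiple of $D_Y$ clears the poles of any two of them. Hence $I(D_G)\subset I(D_Y)$.
\end{proof}

\subsection{Reduction}

\begin{lemm}\label{lemm:red}
Let $G$ be a smooth projective geometrically integral variety over a field $C$ of characteristic $0$. Let $L$ be big and nef with $a=a(G,L)>0$, and put $D=K_G+aL$. Then $I(D)=J(D)$. If $C$ is an ultraproduct, then for almost all $i$:
\begin{enumerate}
\item $(G_i,L_i)$ has the same invariants $a,b,d$ as $(G,L)$, and $I(D_i)=J(D_i)$;
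\item any given divisors $\Lambda_1,\dots,\Lambda_b$ which induce a basis of $S(D)^\vee$ have reductions which induce a basis of $S(D_i)^\vee$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \cite{BCHM}, $a$ is rational and $D$ is $\Q$-effective, so $D_i$ is $\Q$-effective. Exceptional divisors over a smooth variety have positive discrepancy, so passing to a higher smooth model changes none of $S,I,J$, in any characteristic. We may therefore assume that the canonical map $G\to T$ of $D$ is a morphism. Let $G'$ be its generic fiber. We use the following facts in characteristic $0$.
\begin{enumerate}
\item[(a)] $D-\delta H$ is $\Q$-effective for an ample $H$ on $T$ and some $\delta>0$.
\item[(b)] $\mathcal F_{G,L}$ is generated by finitely many classes of movable curves. Its annihilator in $N^1(G)$ is spanned by components of effective $\Q$-divisors equivalent to $D$ \cite[Lemmas 3.7 and 4.14]{LST}.
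\item[(c)] Geometrically, $G'$ is rationally connected and has a birational contraction on which $D$ becomes numerically trivial \cite[Remark 5.5]{LST}, \cite[Theorem 3.5]{LT17}.
\end{enumerate}

If $\dim G'>0$, general complete intersection curves on the contraction in (c) give a family of irreducible $D$-trivial curves which join two general points of $G'$. Their class is a weight vanishing on $D$. A function in $J(D)$ has no pole on a general such curve, so it is constant on $G'$. Thus $J(D)\subset C(T)\subset I(D)$. The family of curves and (a) both reduce, so likewise $J(D_i)=I(D_i)=C_i(T_i)$.

By (c), $G'$ has first Betti number $0$ and second Betti number equal to its geometric Picard rank. The reductions have the same Betti numbers. Hence reductions of generators of the geometric Picard group of $G'$ span, over $\Q$, the geometric Picard group of $G'_i$. Taking norms and closures, we find finitely many divisors on $G$ whose reductions span $\Pic(G_i)_\Q$ modulo divisors vertical over $T_i$. By (a) the vertical divisors are killed by $S(D_i)$. By (b) each of our finitely many divisors is numerically a combination of the $\Lambda_j$ and of components of effective $\Q$-divisors equivalent to $D$. These relations reduce, so the $\Lambda_{j,i}$ span $S(D_i)^\vee$. The reductions of the movable curves in (b) show that they are independent. In particular $D_i$ is not big, so $a(G_i,L_i)=a$.
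\end{proof}

\subsection{Counterexamples in small characteristic}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $q$ be a power of $p=\operatorname{char}F$ and let $3\le r\le q$. Consider the well-known twisted incidence variety
\[
X=\{x_0y_0^q+\dots+x_ry_r^q=0\}\subset\bP^r\times\bP^r,\qquad L=\mathcal O(r,1).
\]
It is a $\bP^{r-1}$-bundle over the second factor, hence smooth and rational. Since $K_X+L=\mathcal O(0,q-r)$, we have $a(X,L)=1$. For $r=3$ it is a fivefold, and for $r=q$ it is Fano with $L=-K_X$.

Let $U$ be the variety of triples $(x,y,y')$ with $y\ne y'$ and $(x,y),(x,y')\in X$. It is rational, being a projective bundle over the pairs $(y,y')$. For a point of $U(F)$, the line joining $(x,y)$ to $(x,y')$ lies in $X$ and has $L$-degree $1$. Its $a$-invariant is $2$, so its inclusion is a breaking thin map. It suffices to show that the image of $U(F)$ under $(x,y,y')\mapsto(x,y)$ is not thin.

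Write $(x_0:\dots:x_{r-1})=(t:s_1:\dots:s_{r-2}:1)$, so that $F(X)=E(s,t)$ with $E$ the function field of the second factor. Subtracting a multiple of $y$ from $y'$ to cancel its last coordinate gives
\[
F(U)=E(s,u_1,\dots,u_{r-2},v,w),\qquad t=-\sum_j s_ju_j^q-v^q.
\]
This field is purely inseparable over $F(X)(u,w)$. So the algebraic closure of $F(X)$ in $F(U)$ is purely inseparable over $F(X)$. If it were larger than $F(X)$, some $h\in F(X)$ with $dh\neq0$ would become a $p$-th power in $F(U)$. The kernel of $F(U)\otimes\Omega_{F(X)}\to\Omega_{F(U)}$ is spanned by $dt+\sum u_j^q\,ds_j$, so this would force $u_1^q\in F(X)$, which is false.

Thus irreducible polynomials over $F(X)$ stay irreducible over $F(U)$. Each dominant thin map to $X$ supplies such a polynomial of degree at least $2$. Hilbert's irreducibility theorem holds over $F$, also for inseparable polynomials \cite[Sections 12.4 and 13.3]{FJ08}. It produces points of $U(F)$ whose images avoid any given thin set.

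For the last assertion take $r=3$, $q=p$ and $A=\mathcal O(1,1)$. Then $(A+L)^5=1280(2p+1)$.
\end{proof}

\section{Maps through the generic point}\label{sec:generic}

In this section $k$ has characteristic $0$, $X$ is a smooth projective geometrically integral $k$-variety of dimension $n$, and $L$ is big and nef with $a=a(X,L)>0$. For a variety $G$ mapping to $X$ we write $D_G=K_G+aL$. Steps 2 and 3 below adapt \cite[Proposition 4.14]{LT17} and the study of twists in \cite[Section 6]{LST}.

\begin{prop}\label{prop:generic}
Let $G$ be a smooth projective geometrically integral variety over a field $C\supset k$. Let $g:G\to X_C$ be generically finite onto its image, and suppose that the generic point of $G$ maps to the generic point of the $k$-variety $X$.
\begin{enumerate}
\item $D_G$ is $\Q$-effective and $g_*S(D_G)\subset S(D_X)$.
\item If $k(X)$ is algebraically closed in $C(G)$, then $g_*:S(D_G)\to S(D_X)$ is injective. If it is also surjective, then $d(G,L)=d(X,L)$.
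\end{enumerate}
\end{prop}

\begin{proof}
Descending $G$, $g$ and generators of $N^1(G)$, we may assume that $C/k$ is finitely generated.

\textbf{Step 1: The normal space.}
Put $c=n-\dim G$, and let $\mathcal N$ be the generic fiber of the cokernel of $T_G\to g^*T_X$. Every derivation of $k(X)$ extends to $C(G)$. So lifting derivations from $C$ defines a surjection
\begin{equation}\label{eq:normal}
C(G)\otimes_C\Der(C/k)\to\mathcal N.
\end{equation}
Derivations of $C$ lift regularly near each point of $G$. Hence the Pl\"ucker coordinates of \eqref{eq:normal} are regular sections of $K_G-g^*K_X$, and this divisor is effective. Effective divisors on $X$ pull back to effective divisors on $G$, and $D_X$ is $\Q$-effective. This proves (1).

\textbf{Step 2: The images form a fibration of $X$.}
For (2) we may assume that $D_G$ is not big, since otherwise $S(D_G)=0\ne S(D_X)$. By Lemma~\ref{lemm:fiber} we may replace $G$ by a smooth model of the generic fiber of its canonical map. Then $\kappa(D_G)=0$ and $d(G,L)=\dim G>0$.

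Now $h^0(K_G-g^*K_X)=1$. So the kernel of \eqref{eq:normal} comes from a subspace $\mathfrak D\subset\Der(C/k)$ of codimension $c$. Each member of $\mathfrak D$ lifts to a derivation of $C(G)$ which kills $k(X)$. It therefore preserves the ideal of $g(G)$ in an affine chart. By Lemma~\ref{lemm:const}, the field of definition $C_0$ of this ideal has transcendence degree at most $c$ over $k$. The compositum $C_0\cdot k(X)$ then has transcendence degree at most $n$, so it equals $k(X)$.

Faces are birational invariants \cite[Lemma 4.12]{LST}. After blowing up $X$ and $G$, we obtain a morphism $X\to W$ to a projective variety with $k(W)=C_0$. Its generic fiber $\Sigma$ is smooth and geometrically integral, and $G\to\Sigma_C$ is dominant and generically finite. As $D_\Sigma$ is $\Q$-effective, the ramification formula gives $\kappa(D_\Sigma)=0$. Note that $C/C_0$ is regular, because $C(G)/k(X)$ and $k(X)/C_0$ are.

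\textbf{Step 3: The cover is a twist with full monodromy.}
By Sengupta's theorem \cite[Theorem 4.20]{LST}, each component of the branch divisor of $G_{\overline C}\to\Sigma_{\overline C}$ has $a$-invariant greater than $a$. The union of the subvarieties of $\Sigma_{\overline C}$ with this property is a proper closed set \cite[Theorem 4.18]{LST}. It is invariant under $\operatorname{Aut}(\overline C/\overline C_0)$, so it is defined over $\overline C_0$. In characteristic $0$ the \'etale fundamental group is unchanged by extensions of algebraically closed fields. By purity, our cover is therefore birational to the base change of a cover $G_1\to\Sigma_{\overline C_0}$.

Put $C'=C\cdot\overline C_0$. The two natural actions of $\Gal(\overline C/C')$ on $\overline C(G)=\overline C(G_1)$ differ by a homomorphism to $\operatorname{Aut}(\overline C_0(G_1)/\overline C_0(\Sigma))$. Let $\Gamma$ be its image. The field $\overline C_0(G_1)^\Gamma$ is fixed by both actions, so it lies in $C'(G)$. Since $C(G)/k(X)$ is regular, $\overline C_0(\Sigma)$ is algebraically closed in $C'(G)$. Hence $\overline C_0(G_1)^\Gamma=\overline C_0(\Sigma)$.

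Choose $G_1$ smooth, projective and $\Gamma$-equivariant. Birational invariance embeds $S(D_G)$ in $S(D_{G_1})^\Gamma$. A $\Gamma$-invariant divisor on $G_1$ is the sum of a pullback from $\Sigma_{\overline C_0}$ and an exceptional divisor, with rational coefficients. Exceptional divisors lie in the ramification divisor, so $S(D_{G_1})$ kills them. Thus $S(D_G)$ injects into $N_1(\Sigma_C)=N_1(\Sigma)$. This space injects into $N_1(X)$, since divisors on $\Sigma$ extend to $X$.

If $g_*$ is onto $S(D_X)$, then $S(D_X)$ kills the pullback of an ample divisor on $W$. So $C_0\subset J(D_X)=I(D_X)$ by Lemma~\ref{lemm:red}. Conversely, $\kappa(D_\Sigma)=0$ gives $I(D_X)\subset C_0$. Hence $d(X,L)=\dim\Sigma=\dim G$.
\end{proof}

\section{Foliations with bounded leaves}\label{sec:fol}

In this section each $F_i$ is finitely generated over a perfect field $k_i$, with $k_i=F_i$ in characteristic $0$. The ultraproduct of the $F_i$ has characteristic $0$. Differentials and derivations are taken over $k_i$ unless stated otherwise. A normal projective $F_i$-variety $Z$ is the generic fiber of a morphism of normal $k_i$-varieties. So $\Omega_Z$ is locally free in codimension one, with determinant $K_Z$.

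\begin{theo}\label{theo:leaves}
Fix $m,N\ge1$ and a rational number $\delta>0$. Let $Z_i$ be normal projective geometrically integral $F_i$-varieties of dimension $m$, with morphisms to $\bP^N$ which are birational onto their images. Let $H_i$ be the pullback of a hyperplane and let $x_i$ be the tuple of affine coordinates. If $K_{Z_i}+\delta H_i$ is not $\Q$-effective for almost all $i$, then the fields $F_i(x_i)$ admit a bounded fibration of positive relative dimension.
\end{theo}

We first set up slopes. Let $Z$ be one such variety, with function field $K$ and a weight $\alpha$. By a \emph{bundle} we mean a torsion-free coherent sheaf, considered in codimension one, on the normalization of $Z$ in a finite purely inseparable extension of $K$. Such extensions do not change $\Cl(Z)_\Q$, so $\deg E=\alpha(\det E)$ is defined and is invariant under pullback. Subspaces and quotients of the generic fiber are again bundles. A linear map of generic fibers is \emph{integral} if it is regular in codimension one.

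We always compute slopes and Harder--Narasimhan filtrations over the perfect closure of $K$. The filtrations exist because degrees of subspaces are bounded above and supermodular. Frobenius pullback multiplies all slopes by $p$. The following is the theorem of Ramanan and Ramanathan, whose proof we recall in this setting.

\begin{lemm}\label{lemm:tensor}
$\mu_{\max}(E_1\otimes\dots\otimes E_s)\le\sum_l\mu_{\max}(E_l)$.
\end{lemm}

\begin{proof}
The determinant of a subspace embeds integrally in a tensor power. So it suffices to bound the degree of the line spanned by a tensor $t\ne0$. This tensor is unstable for $\prod GL(E_l)$, and Kempf's optimal cocharacter is defined over the perfect closure of $K$ \cite{Kem78}. It gives a flag in each $E_l$. Denote the graded pieces by $E_{l,1},E_{l,2},\dots$, starting with the subspace, and let $\bar t$ be the leading term of $t$.

By \cite[Proposition 1.12]{RR84} there is a homogeneous polynomial map $Q$, of some degree $e>0$, equivariant for the Levi subgroup, such that
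\[
0\ne Q(\bar t)\in\bigotimes_{l,j}(\det E_{l,j})^{e\beta_{l,j}},\qquad \beta_{l,1}\ge\beta_{l,2}\ge\cdots.
\]
The representation is polynomial, so $\beta_{l,j}\ge0$. The action of scalars gives $\sum_j\beta_{l,j}\rk E_{l,j}=1$. We may choose $Q$ with coefficients in the prime field, and then it is integral. So the line has degree at most $\sum_{l,j}\beta_{l,j}\deg E_{l,j}$. By partial summation this is at most $\sum_l\mu_{\max}(E_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:leaves}]
We drop the index $i$ except when passing to the ultraproduct. All constants below are independent of $i$, so we may assume that the characteristic is $0$ or exceeds any of them.

\textbf{Step 1: A positive foliation.}
Since $H$ is big, $\rho(D)=\inf\{t\mid tH-D\text{ is $\Q$-effective}\}$ is a finite sublinear function on $\Cl(Z)_\Q$, and $\rho(-K_Z)\ge\delta$. By the Hahn--Banach theorem there is a linear $\alpha\le\rho$ with $\alpha(-K_Z)\ge\delta$. It is a weight, and $\alpha(H)=1$.

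Let $T=\Omega_Z^\vee$, with slopes $\mu_1\ge\mu_2\ge\cdots$ listed with multiplicity. The subspace $\Der(K/F)$ has rank $m$ and embeds integrally in a sum of copies of $\mathcal O(2H)$. The quotient embeds integrally in a trivial bundle. Hence at most $m$ slopes are positive, and all are at most $2$. Their sum is at least $\delta$, so $\mu_1\ge\delta/m$ and $\mu_{\max}(\Omega_Z)\le2m$. Put $\gamma=\delta/m^2$. There is then an $r\le m$ with
\[
\mu_r\ge\gamma,\qquad\mu_r-\mu_{r+1}\ge\gamma,
\]
where a missing slope is $-\infty$. We may take $r$ independent of $i$. Let $\cG$ be the rank $r$ step of the filtration. It consists of $F$-linear derivations.

We claim that $\cG$ is defined over $K$ (compare \cite{Lan04}). Otherwise let $e\ge1$ be minimal such that it is defined over $K^{1/p^e}$, and let $Z'$ be the normalization of $Z$ in this field. By Lemma~\ref{lemm:const}, the canonical connection on the pullback of $T$ to $Z'$ does not preserve $\cG$. This gives a nonzero integral map $\cG\to(T/\cG)\otimes\Omega_{Z'}$. Frobenius identifies $Z'$ with $Z$, so $\mu_{\max}(\Omega_{Z'})\le2m/p^e$. Lemma~\ref{lemm:tensor} yields $\gamma\le2m/p$, a contradiction.

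The same lemma shows that the bracket $\cG\otimes\cG\to T/\cG$ vanishes, as $2\mu_r>\mu_{r+1}$.

\textbf{Step 2: Counting jets.}
Let $\mathcal P$ be the space of polynomials $\sum_\nu c_\nu X^\nu$ over $K$ of degree at most $\ell$ in $N$ variables, viewed as a trivial bundle. Define $\mathcal P_j\subset\mathcal P$ by the conditions
\[
\sum_\nu c_\nu\,\xi_1\cdots\xi_s(x^\nu)=0\qquad(0\le s<j,\ \xi_1,\dots,\xi_s\in\cG).
\]
On $\mathcal P_j$, the same expression with $s=j$ is $K$-multilinear in the $\xi$'s, by the Leibniz rule. It is symmetric because $\cG$ is closed under brackets. The Leibniz rule also shows that it may be computed in any local trivialization of $\mathcal O(H)$. We get an integral injection of $\mathcal P_j/\mathcal P_{j+1}$ into the symmetric part of $(\cG^\vee)^{\otimes j}(\ell H)$. If $n_j$ is its rank, then
\[
n_j\le\binom{j+r-1}{r-1},\qquad
0\le\deg(\mathcal P/\mathcal P_\infty)\le\sum_jn_j(\ell-j\gamma),
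\]
where $\mathcal P_\infty=\bigcap\mathcal P_j$. So the indices $j\le2\ell/\gamma$ contribute at least half of $\sum n_j$, and
\begin{equation}\label{eq:hilb}
\dim\mathcal P/\mathcal P_\infty\le2\binom{\lfloor2\ell/\gamma\rfloor+r}{r}.
\end{equation}

By the proof of Lemma~\ref{lemm:const}, $\mathcal P_\infty$ is spanned by the relations satisfied by $x$ over the constants of $\cG$. Let $\Theta$ be the affine Zariski closure of $x$ over the ultraproduct of these fields of constants. Constants are relatively algebraically closed in characteristic $0$. So $\Theta$ is geometrically integral and smooth at $x$. By \eqref{eq:hilb} we have $\dim\Theta\le r$. Equality holds because the tangent space at $x$ contains the ultraproduct of the $\cG$'s.

Fix $\ell$ such that the ideal of $\Theta$ is generated in degrees at most $\ell$. Let $\mathcal H$ be the set of entries of the reduced echelon basis of $\mathcal P_\infty$, and put $C_i=F_i(\mathcal H)$. These entries are ratios of sections of $\det(\mathcal P/\mathcal P_\infty)$. So their polar divisors have degree at most $c=\ell\dim\mathcal P$. The reduction $\Theta_i$ is defined over $C_i$ and is smooth of dimension $r$ at $x_i$. Hence $\Der(K/C_i)$ has dimension at most $r$, and so it equals $\cG$.

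It remains to prove that $\trdeg K/C_i=r$. Then $x_i$ is the generic point of $\Theta_i$, and the $C_i$ form a bounded fibration. In characteristic $0$ this equality is immediate.

\textbf{Step 3: Iterating Frobenius.}
Choose $h_1,\dots,h_{m-r}\in\mathcal H$ whose differentials are independent in $\Omega_{K/F}$, and put $K_\flat=F(h_1,\dots,h_{m-r})$. Then $K/K_\flat$ is separable of transcendence degree $r$, and $\Der(K/K_\flat)=\cG$. Put $K_{(e)}=K_\flat K^{p^e}$. Let $Z\to Z_{(e)}$ be the corresponding finite purely inseparable morphism to a normal variety. Consider the sequence of bundles
\[
0\to R_e\to\Omega_{Z_{(e)}}\to Q_e\to0,
\]
where $Q_e$ has generic fiber $\Omega_{K_{(e)}/K_\flat}$, of rank $r$. We measure degrees after pulling back to $Z$.

The bundle $R_e$ is generically spanned by the $dh_j$ and by differentials of elements of $F$. So $\deg R_e\ge-2mc$. Also $\deg R_0=\alpha(K_Z)+\deg\cG\le2m$. The variety $Z_{(e+1)}$ is the quotient of $Z_{(e)}$ by the foliation $Q_e^\vee$. Its canonical class pulls back to $K_{Z_{(e)}}+(p-1)\det Q_e$ \cite[Corollary 3.4]{Eke87}. Therefore
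\[
\deg Q_{e+1}-p\deg Q_e=\deg R_e-\deg R_{e+1}.
\]
The rule $du\mapsto d(u^p)$ defines an integral, generically bijective map from the Frobenius pullback of $Q_e$ to $Q_{e+1}$. So both sides are non-negative. Thus $\deg R_e$ is non-increasing, and both sides are at most $c'=2m(c+1)$. Under an integral generic isomorphism, the degree of a subspace grows by at most the growth of the total degree. Hence
\[
\mu_{\max}(Q_{e+1})\le p\,\mu_{\max}(Q_e)+c'.
\]
We have $\mu_{\max}(Q_0)\le-\gamma$, and we may assume $p\gamma>c'+2c+\gamma$. By induction, $\mu_{\max}(Q_e)<-2c-\gamma$ for all $e\ge1$.

Let $h\in\mathcal H$. It is killed by $\cG$, so $h\in K_{(1)}$. Suppose $h\in K_{(e)}$ with $e\ge1$. If $dh$ were nonzero in $Q_e$, it would span a line of degree at least $-2c$. So $dh=0$ in $Q_e$, which means that $h\in K_{(e+1)}$. Thus $h\in\bigcap_eK_\flat K^{p^e}$. This intersection is algebraic over $K_\flat$, since $K/K_\flat$ is finitely generated. So $C_i/K_\flat$ is algebraic, as required.
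\end{proof}

\section{The boundedness of adjoint fibrations}\label{sec:bounded}

Let $F$ be an ultraproduct of infinite fields $F_i$, of characteristic $0$. Let $X$ be a smooth projective geometrically integral $F$-variety, with $A$ very ample and $L$ big and nef. Fix a rational number $a>0$, and write $aL\sim_\Q cA+E$ with $c>0$ and $E\ge0$.

\begin{theo}\label{theo:bounded}
Let $f_i:Y_i\to X_i$ be test maps with $f_i(Y_i)\not\subset\Supp E_i$. Then there exist
\begin{itemize}
\item linear systems on $Y_i$ without fixed components, of classes $H_i$, whose images have function fields $C_i$ with ultraproduct $C$, and
\item a smooth projective geometrically integral $C$-variety $G$, with a morphism $G\to X_C$ which is generically finite onto its image,
\end{itemize}
such that the following holds for almost all $i$. The reduction $G_i$ has function field $F_i(Y_i)$, and its map to $X_i$ is induced by $f_i$. If $K_G+aL$ is $\Q$-effective, then $K_{Y_i}+aL_i-\delta H_i$ is $\Q$-effective for some $\delta>0$.
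\end{theo}

The conclusion is stable under extension of the fields $F_i$. So we may replace them by infinite subfields which are finitely generated over perfect fields, and use the conventions of Section~\ref{sec:fol}. We need two lemmas. The first uses a regularity argument of Keeler \cite{Kee08}.

\begin{lemm}\label{lemm:forms}
Let $f:Y\to X_i$ be a test map with $\dim Y=m$. There are sections $s_0,\dots,s_{m+1}$ of $K_Y+(m+1)A$, regular at every divisorial valuation, whose ratios $u_j=s_j/s_0$ generate the function field of $Y$ over that of $f(Y)$.
\end{lemm}

\begin{proof}
Call the two fields $K$ and $K'$. We first show that the sections regular at all divisorial valuations span the generic fiber of $\omega_Y((m+1)A)$ over $K'$. In characteristic $0$ we may assume $Y$ smooth. Then $f_*\omega_Y((m+1)A)$ is $0$-regular by Kawamata--Viehweg vanishing, hence globally generated.

In characteristic $p$, let $\mathcal M\subset\omega_Y$ be the image of the top exterior power of $\Omega_Y$. By Serre vanishing, $(\mathrm{Fr}^e_*f_*\mathcal M)((m+1)A)$ is $0$-regular for large $e$. Apply the $e$-th iterate of the Cartier operator to its global sections. This operator is surjective on rational top forms, and it preserves regularity at each divisorial valuation. The spanning statement follows.

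Choose $s_0\ne0$, and choose $m$ ratios whose differentials span $\Omega_{K/K'}$. The remaining extension is finite and separable. Since $F_i$ is infinite, one further general ratio generates it.
\end{proof}

\begin{lemm}\label{lemm:wp}
Let $\pi:\cU\to\cW$ be a toroidal morphism of smooth projective varieties in characteristic $0$, with geometrically integral generic fiber $G$. Let $D_\cW$ be the boundary of $\cW$, and put
\[
\omega_0=K_\cU+(\pi^*D_\cW)_{\mathrm{red}}-\pi^*(K_\cW+D_\cW).
\]
Let $\Delta\ge0$ be a $\Q$-divisor such that $(G,\Delta|_G)$ is klt and $K_G+\Delta|_G$ is $\Q$-effective. Then $\omega_0+\Delta+\pi^*A_\cW$ is $\Q$-effective for every ample $\Q$-divisor $A_\cW$.
\end{lemm}

\begin{proof}
We may work over $\mathbb C$. Remove the horizontal components of the boundary and apply weak semistable reduction \cite{AK00}. Toroidal modifications and a Kawamata cover give an equidimensional family $\cU'\to\cW'$ with reduced fibers, smooth base, and the same geometric generic fiber. These operations commute with forming $\omega_0$, so $\omega_0$ pulls back to $K_{\cU'/\cW'}$.

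Take a log resolution $\cU''\to\cU'$ of the pullback of $\Delta$. Let $\Delta''$ be the closure of the positive part of the crepant transform of $\Delta|_G$. For divisible $\ell$, the direct image of $\ell(K_{\cU''/\cW'}+\Delta'')$ is nonzero, and it is weakly positive by \cite[Theorem 1.1]{Fuj17}. As $A_\cW$ is big on $\cW'$, a multiple of $K_{\cU''/\cW'}+\Delta''+A_\cW$ has a nonzero section over the complement of a subset of codimension $2$ in $\cW'$. Push it to $\cU'$, where it extends by equidimensionality, and take the norm to $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bounded}]
We may assume that $m=\dim Y_i$ is constant. Put $K_i=F_i(Y_i)$. By Lemma~\ref{lemm:forms}, $Y_i$ is birational to a subvariety of $X_i\times\bP^{m+1}$. Let $x_i$ be the tuple of affine coordinates on this product, so that $K_i=F_i(x_i)$. Let $A'$ be the hyperplane class of $\bP^{m+1}$, and put $P=A+A'$.

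The choice $C_i=K_i$ is a bounded fibration. Choose one whose relative dimension $r$ is maximal, and let $G$ be a resolution of the closure of $x$ in $(X\times\bP^{m+1})_C$. The fields $C_i$ are finitely generated, so they come from linear systems. It remains to choose these suitably when $K_G+aL$ is $\Q$-effective, which we now assume.

\textbf{Step 1: A family in characteristic $0$.}
Divide $s_0$ by a generator of $\det\Omega_{C_i}$. Passing to the ultraproduct, we obtain sections $\sigma,u_1\sigma,\dots,u_{m+1}\sigma$ of $K_G+(m+1)A$. If $\Phi\ge0$ is their fixed part, then
\begin{equation}\label{eq:phi}
K_G+(m+1)A\sim A'+\Phi.
\end{equation}
Choose a transcendence basis $t_1,\dots,t_r$ of $C(G)/C$ among the coordinates $x$, with dual derivations $\partial_j$. On the affine chart write $\sigma=\varphi\,dt_1\wedge\dots\wedge dt_r$, and put $\psi_j=\partial_j\varphi/\varphi$.

Let $C_0\subset C$ be the field of definition, over $F$, of the ideal of relations of $(x,\psi)$ over $C$. Then $C_0(x,\psi)=C_0(x)$, since this holds after extending scalars to $C$. We may take $G$ to be defined over $C_0$. The form $d\varphi/\varphi$ is defined over $C_0$. Hence so are its residue divisor $\operatorname{div}\varphi$ and the divisor $\Phi$.

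Spread $G$ out over a projective $F$-variety with function field $C_0$, and apply weak toroidalization \cite[Theorem 1.1]{ADK13}. After changing the resolution $G$, we get a toroidal morphism $\pi:\cU\to\cW$ of smooth projective $F$-varieties and a morphism $\cU\to X\times\bP^{m+1}$. Here $F(\cW)=C_0$, the variety $G$ is the fiber over the tautological point $w\in\cW(C)$, and the closure of $\Phi$ is supported in the boundary. We denote this closure by $\Phi$ too.

Deleting horizontal boundary components preserves log smoothness. So we may take the horizontal boundary to be $\Phi_{\mathrm{red}}$. Let $\Omega^{\log}$ be the rank $r$ vector bundle of relative logarithmic differentials. Its determinant is $\omega=\omega_0+\Phi_{\mathrm{red}}$. The form $dt_1\wedge\dots\wedge dt_r$ shows that $\omega_0+2rP$ is effective.

\textbf{Step 2: $\omega+\tau P$ is big for large $\tau$.}
Let $K'\subset F(\cU)$ be the field of ratios of two sections of a common divisor $\ell\omega+\ell'P$, with $\ell,\ell'\ge0$. It contains $F(x)$. Suppose that the poles of a rational section of $\Omega^{\log}$ are bounded by a member of some $|\ell\omega+\ell'P|$. By Cramer's rule, its coordinates in the basis $dt_j$ then lie in $K'$. Applying this to $du$ for $u\in K'$, we see that $K'$ is stable under the $\partial_j$.

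The same remark applies to $d\varphi/\varphi$. Its poles are simple. It has none along the boundary. It has none along any other vertical divisor, since such a divisor is generically pulled back from $\cW$. So its poles lie in the hyperplanes at infinity and in the zero divisor of $dt_1\wedge\dots\wedge dt_r$. Hence $\psi_j\in K'$.

The constants of the $\partial_j$ in $F(\cU)$ form the field $C_0$. By Lemma~\ref{lemm:const}, the ideal of $(x,\psi)$ is defined over $K'\cap C_0$. So $C_0\subset K'$, and $K'=F(\cU)$. Thus some $\ell\omega+\ell'P$ is big, and the assertion follows.

\textbf{Step 3: Positivity over the base.}
For a small rational $\epsilon>0$ put
\[
\Lambda=(1+\epsilon)aL-\epsilon(m+1)A+\epsilon A',\qquad
\cD=\omega_0+\Lambda+\epsilon\Phi.
\]
By \eqref{eq:phi}, $\cD|_G\sim_\Q(1+\epsilon)(K_G+aL)$ is $\Q$-effective. With $\lambda=\epsilon(m+3)/c$ we have
\[
\Lambda\sim_\Q\bigl((1+\epsilon-\lambda)aL+\epsilon A\bigr)+\lambda E+\epsilon P,
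\]
and the first term is ample on $X$. So we can fix $\epsilon<1$ such that $\epsilon\Phi\le\Phi_{\mathrm{red}}$ and $\Lambda+\epsilon\Phi\sim_\Q\Delta_1+\epsilon P$, with $\Delta_1$ effective and klt on $G$.

Let $H$ be very ample on $\cW$. The divisor $\cD+\tau P$ exceeds $\epsilon(\omega+\tau P)+(1-\epsilon)(\omega_0+\tau P)$ by a $\Q$-effective divisor, so it is big for large $\tau$. Write $\cD+\tau P\sim_\Q\Delta_2+\beta H$ with $\Delta_2\ge0$ and $\beta>0$. For a rational $\theta>0$,
\[
(1+\theta)\cD\sim_\Q\omega_0+\bigl(\Delta_1+\theta\Delta_2+(\epsilon-\theta\tau)P\bigr)+\theta\beta H.
\]
If $\theta$ is small, the middle term is equivalent to an effective divisor which is klt on $G$. Apply Lemma~\ref{lemm:wp} with $A_\cW=\frac12\theta\beta H$. We obtain a rational $\delta_0>0$ such that
\begin{equation}\label{eq:pos}
\omega_0+\epsilon\Phi+\Lambda-2\delta_0H\quad\text{is $\Q$-effective on }\cU.
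\end{equation}

\textbf{Step 4: Returning to $Y_i$.}
For almost all $i$, the variety $G_i$ is the fiber of $\cU_i$ over a point $w_i\in\cW_i(C_i)$. Since $K_i=F_i(x_i)$, the field $K_i$ is already the function field of this geometrically integral fiber over $F_i(w_i)$. Comparing transcendence degrees gives $C_i=F_i(w_i)$.

Choose a normal projective model $Z_i$ of $C_i/F_i$ with a morphism to $\cW_i$. A divisorial valuation restricts on $C_i$ to a trivial or divisorial valuation. After extracting finitely many divisors, we may assume that each vertical prime divisor of $Y_i$ lies over a prime divisor of $Z_i$. We pull divisors on $\cU_i$ back to $Y_i$ in codimension one. Let $H_i$ be the resulting pullback of $H$.

Suppose that $K_{Z_i}+\delta_0H$ is not $\Q$-effective for almost all $i$. Then $\dim Z_i>0$, and Theorem~\ref{theo:leaves} gives a bounded fibration $C'_i\subset F_i(w_i)$ of relative dimension $r'>0$. The extension $K_i/C'_i$ is regular of transcendence degree $r+r'$, and
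\[
\trdeg C'(x)/C'\le\trdeg C'(w)/C'+\trdeg C'(w,x)/C'(w)\le r'+r.
\]
This contradicts the maximality of $r$. So $K_{Z_i}+\delta_0H$ is $\Q$-effective for almost all $i$.

Fix a nonzero section of a multiple of the divisor in \eqref{eq:pos}. For almost all $i$, its reduction does not vanish at the image of the generic point of $Y_i$. Multiply a power of it by a section of a multiple of $K_{Z_i}+\delta_0H$, using $\det\Omega_{K_i}=\det\Omega_{K_i/C_i}\otimes\det\Omega_{C_i}$. This gives a nonzero rational section of $\ell(K_{Y_i}+\Lambda-\delta_0H_i)$ for some $\ell>0$. We claim that its poles are bounded by $\ell\epsilon\Phi_Y$, where $\Phi_Y$ is the fixed divisor of $s_0,\dots,s_{m+1}$ on $Y_i$.

Let $v$ be a horizontal prime divisor of $Y_i$, with discrepancy $e_v\ge0$ over $G_i$. The order of our section at $v$ is at least $\ell(e_v-\epsilon v(\Phi))$. The coefficient of $v$ in $\Phi_Y$ is $v(\Phi)+e_v$. So the claim holds at $v$.

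Let $v$ be vertical, lying over a divisor of $Z_i$ with uniformizer $z$. A local generator of $K_{Z_i}$ is $z$ times a wedge product of $dz/z$ and regular forms. A local generator of $\omega$ at the center of $v$ is a wedge product of forms $dy/y$. A wedge product of logarithmic and regular forms has at most a simple pole at $v$. So the product of the two generators has order at least $v(z)-1\ge0$. Since $\omega_0+\epsilon\Phi\le\omega$, our section is regular at $v$. This proves the claim.

Finally, $K_{Y_i}+(m+1)A\sim A'+\Phi_Y$. Hence
\[
K_{Y_i}+\Lambda+\epsilon\Phi_Y-\delta_0H_i\sim_\Q(1+\epsilon)(K_{Y_i}+aL_i)-\delta_0H_i,
\]
and the theorem holds with $\delta=\delta_0/(1+\epsilon)$.
\end{proof}

\section{Constructing the thin set}\label{sec:thin}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Suppose that no $B$ exists. For each $i$ choose $(F_i,X_i,L_i,A_i)$ for which the statement with $B=i$ fails. The systems $|A_i|$ and $|A_i+L_i|$ embed $X_i$ in $\bP^{M+n}\times\bP^{M+n}$ with degree at most $2^nM$. So the $X_i$ are defined by equations of bounded degree, and they are the reductions of a smooth projective geometrically integral variety $X$ over the ultraproduct $F$.

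The divisor $L$ on $X$ is nef because curves reduce, and it is big because $L^n=L_i^n>0$. Sections reduce, so $a=a(X,L)\ge1/M$. By Lemma~\ref{lemm:red}, almost all $X_i$ have the same invariants $a,b,d$ as $X$. Write $aL\sim_\Q cA+E$ as in Section~\ref{sec:bounded}.

\textbf{Choice of the maps.}
Descend $X,L,A,E$ to a countable subfield $k$ which is algebraically closed in $F$, and call the model $X_0$. Enumerate the hypersurface sections $V_1,V_2,\dots$ of $X_0$. Also enumerate its finite covers $h_1,h_2,\dots$ of degree at least $2$ by normal varieties. These covers stay integral over $F$.

For each $l$, the reduction of $V_1+\dots+V_l$ and the normalized reductions of $h_1,\dots,h_l$ satisfy the bounds of the theorem with $B=i$ for almost all $i$. Let $l(i)\le i$ be the largest such $l$; it tends to infinity along the ultrafilter. By the choice of $X_i$, there is a test map $f_i:Y_i\to X_i$ which violates (1) or (2) for these data.

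Let $K$ be the ultraproduct of the fields $F_i(Y_i)$. The generic points of the $Y_i$ define a point of $X_0(K)$ which avoids every $V_j$. So it lies over the generic point of $X_0$. If (2) fails for almost all $i$, then $k(X_0)$ is moreover algebraically closed in $K$. Indeed, otherwise the point would lift along some $h_j$. Then almost all $f_i$ would lift generically along its reduction, and hence everywhere, because $Y_i$ is normal and the cover is finite.

Replacing $F_i$ by $F_i(t)$ changes neither the invariants nor the existence of such lifts. So we may assume that the $F_i$ are infinite.

\textbf{Comparison of invariants.}
Apply Theorem~\ref{theo:bounded} to obtain $G$ over $C$, with $C(G)\subset K$. By Proposition~\ref{prop:generic}(1), $D_G=K_G+aL$ is $\Q$-effective. So $D_{Y_i}-\delta H_i$ is $\Q$-effective for almost all $i$, where $D_{Y_i}=K_{Y_i}+aL_i$. In particular $a(Y_i,L_i)\le a$, and (1) holds.

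Therefore (2) fails for almost all $i$. Then $a(Y_i,L_i)=a$, and $k(X_0)$ is algebraically closed in $C(G)$. Lemma~\ref{lemm:fiber} gives injections
\[
S(D_{Y_i})\hookrightarrow S(D_{G_i}).
\]
If $D_G$ is big, or $G$ is a point, both spaces vanish for almost all $i$ and $f_i$ is compatible. Otherwise $a(G,L)=a$, and Lemma~\ref{lemm:red} applies to $G$. With Proposition~\ref{prop:generic}(2) it gives
\[
b(F_i,Y_i,L_i)\le b(C_i,G_i,L_i)=b(C,G,L)\le b(k,X_0,L)=b(F_i,X_i,L_i).
\]
This is condition (i). By the same proposition, some divisors on $X_0$ induce a basis of $S(D_G)^\vee$. Their reductions separate the elements of $S(D_{G_i})$, and hence those of $S(D_{Y_i})$. This is condition (ii).

If equality holds in (i), it holds throughout the last display. Lemmas~\ref{lemm:fiber} and~\ref{lemm:red} then give
\[
I(D_{G_i})\subset I(D_{Y_i})\subset J(D_{Y_i})\subset J(D_{G_i})=I(D_{G_i}).
\]
So $d(Y_i,L_i)=d(G_i,L_i)=d(G,L)=d(X_0,L)=d(X_i,L_i)$, which is condition (iii). In every case almost all $f_i$ are compatible, a contradiction.
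\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:all}]
Take $V$ and the $h_j$ for $(X,-K_X)$, and add to $V$ the effective generators of the pseudo-effective cone. Let $f:Y\to X$ be a test map with $Y$ smooth, such that $f(Y)\not\subset V$ and $f$ factors through no $h_j$. Then $f^*$ preserves pseudo-effective classes and big classes.

For any big and nef $L$, with $a=a(X,L)$, both terms on the right of
\[
K_Y+af^*L=(K_Y-f^*K_X)+f^*(K_X+aL)
\]
are pseudo-effective. So $a(Y,f^*L)\le a$. If equality holds, the nonzero face $\mathcal F_{Y,f^*L}$ kills both terms. Then $a(Y,-f^*K_X)=1$ and $\mathcal F_{Y,f^*L}\subset\mathcal F_{Y,-f^*K_X}$. By condition (ii), $f_*$ embeds $\mathcal F_{Y,f^*L}$ in $\mathcal F_{X,L}$. Hence $f$ is not a breaking thin map for $(X,L)$.
\end{proof}

\end{document}
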